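\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ra}{\rightarrow}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Smallest Clifford indices]{The smallest Clifford indices of bundles of any rank on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic curve, stable vector bundle, Clifford index, K3 surface.}
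\subjclass[2020]{Primary: 14H60; Secondary: 14H51, 14J28}

\begin{abstract}
For every $n\ge2$, we find all values below $2c/n$ taken by the rank-$n$ Clifford index on curves of Clifford index $c$. If $c\ge\max\{5,2n(n-1)\}$, the least possible value is $\frac cn+2n-2$, and it is attained by stable bundles on curves of maximal Clifford index. In rank $2$ we obtain all possible pairs $(\Cl,\Cl_2)$ and the exact list of genera in which the least value occurs.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{ln}, Lange and Newstead produced, in each genus $g\ge12$, a curve of maximal Clifford index $c=\left[\frac{g-1}2\right]$ whose rank-$2$ Clifford index equals $\frac c2+2$. No curve of Clifford index $c$ has a smaller one. We prove the corresponding result in every rank and show that there are no gaps immediately above the minimum. In rank $2$ we also remove the restriction $g\in\{2c+1,2c+2\}$ and find the exact range of genera.

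\medskip
Let $C$ be a smooth complex projective curve of genus $g\ge4$. For a vector bundle $E$ of rank $n$ on $C$, put
$$\gamma(E):=\mu(E)-\frac{2h^0(E)}n+2.$$
Following \cite{cliff}, $\Cl_n(C)$ is the minimum of $\gamma(E)$ over the semistable bundles of rank $n$ with $h^0(E)\ge2n$ and $\mu(E)\le g-1$. It lies in $\frac1n\ZZ$, and $\Cl_1(C)=\Cl(C)$.

Mercat \cite{m} conjectured that $\Cl_n(C)=\Cl(C)$. This is true for $n=2$ and general $C$ \cite{bf}, but there are counter-examples on K3 surfaces \cite{fo,fo2,ln,af}. Sengupta \cite{se} found counter-examples in higher rank by restricting Lazarsfeld--Mukai bundles to curves of high degree. He raised the problem of making $\Cl(C)-\Cl_n(C)$ as large as possible. Our first result is the following.

\medskip
\noindent{\bf Theorem \ref{thmA}.} \emph{Let $n\ge2$, $c\ge\max\{5,2n(n-1)\}$ and
$$2c+1\le g\le\max\left\{2c+2,\ c+3+\frac{(c+2)^2}{4n^2-4}\right\}.$$
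Every curve of Clifford index $c$ satisfies
$$\Cl_n(C)\ge\frac cn+2n-2,$$
and equality holds for some curve of genus $g$ and Clifford index $c$. This curve carries a stable bundle of rank $n$ and degree $d$ with $h^0=2n$ whenever $c+2n^2\le d\le n(g-1)$.}

\medskip
The case $n=2$, $g\in\{2c+1,2c+2\}$ contains both theorems of \cite{ln}; the inequality for $n=2$ is \cite[Proposition 3.8]{cliff}. For $n=3$, the bound of \cite{r3}, expressed in terms of $c$ alone, is $\frac{c+5}3$ (see \cite{r3b} for refinements), while the sharp bound is $\frac{c+12}3$. For hyperplane sections of K3 surfaces whose Picard group is generated by the hyperplane class, Feyzbakhsh and Li \cite{fl} proved that
\begin{equation}\label{eqfl}
\Cl_n(C)=\frac2n\left(g-1-\left[\frac gn\right]\right)\quad\mbox{if }g\ge n^2.
\end{equation}
For large $g$ this is about $4-\frac4n$ times the minimum.

The second result needs no assumption on $c$.

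\medskip
\noindent{\bf Theorem \ref{thmB}.} \emph{Let $n\ge2$, $c\ge1$ and $e<2c$ be integers. A curve with $\Cl(C)=c$ and $\Cl_n(C)=\frac en$ exists if and only if $e\ge c+2n(n-1)$.}

\medskip
For $n=2$ this answers \cite[Question 4.3]{ln}. To state the last result, write $c+8=6a+b$ with $0\le b\le5$ and define
\begin{equation}\label{eqG}
G(c):=a(3a+b)+\begin{cases}
1&\mbox{if }b=0,\\
-1&\mbox{if }b=1,\ 7\le a\le10,\mbox{ or }b=2,\ a\ge5,\\
-2&\mbox{if }b=1,\ a\ge11,\\
0&\mbox{otherwise.}
\end{cases}
\end{equation}
Thus $G(c)=14,16,18,20,22,28$ for $c=5,\ldots,10$.

\medskip
\noindent{\bf Theorem \ref{thmC}.} \emph{Let $c\ge5$. A curve of genus $g$ with $\Cl(C)=c$ and $\Cl_2(C)=\frac c2+2$ exists if and only if $2c+1\le g\le G(c)$.}

\medskip
The two smallest genera are those of \cite{fo,ln}. One further genus for each $c\equiv4\bmod6$, $c\ge16$, appears in \cite[Section 4]{fo2}.

\medskip
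Section \ref{lower} contains the lower bound and Section \ref{k3} the constructions. In Section \ref{quadric} we bound the genus in rank $2$. The theorems are deduced in Section \ref{main}, and Section \ref{oq} records what we have not settled.

\section{A lower bound}\label{lower}

Let $C$ have genus $g$ and Clifford index $c\ge1$, so that $g\ge2c+1$. For $x\ge1$, let $d_x$ be the least degree of a line bundle on $C$ with $h^0\ge x+1$. This sequence is strictly increasing. Separating the cases $h^1\ge2$ and $h^1\le1$, one gets
\begin{equation}\label{eqdx}
d_x\ge\min\{c+2x,\,2c+x\};\quad\mbox{so }d_x\ge c+2x\mbox{ for }x\le c.
\end{equation}

Call a torsion-free sheaf $\cG$ on a smooth projective variety \emph{minimal} if $h^0(\cG)>\rk\cG$, while $h^0(\cG')\le\rk\cG'$ for all subsheaves $\cG'$ of smaller rank. Part (i) of the next lemma is due to Paranjape and Ramanan \cite[Lemma 3.9]{pr}.

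\begin{lem}\label{lempr}
Let $\cE$ be torsion-free of rank $n$ with $h^0(\cE)\ge n+s$, $s\ge1$.
\begin{itemize}
\item[(i)] If $\cE$ is minimal, then $h^0(\det\cE)\ge ns+1$.
\item[(ii)] There are saturated subsheaves $0=\cE_0\subset\cdots\subset\cE_m\subseteq\cE$ and positive integers $s_i$ with sum $s$ such that $\cG_i=\cE_i/\cE_{i-1}$ is minimal and $h^0(\det\cG_i)\ge r_is_i+1$, where $r_i=\rk\cG_i$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Any $n$ independent sections have non-zero exterior product. So the kernel of $\bigwedge^nH^0(\cE)\ra H^0(\det\cE)$ meets the cone of decomposable vectors only in $0$. This cone has dimension at least $ns+1$.

(ii) Take a saturated subsheaf $\cE_1$ of least rank $r_1$ with $h^0(\cE_1)>r_1$, and put $s_1=\min\{s,h^0(\cE_1)-r_1\}$. If $s_1<s$, continue with $\cE/\cE_1$ and $s-s_1$.
\end{proof}

For a bundle $E$ of rank $n$ on $C$, put
\begin{gather*}
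s(E)=\min\{h^0(E),h^1(E)\}-n,\qquad\nu(E)=\min\{\mu(E),2g-2-\mu(E)\},\\
e(E)=n\gamma(E)=n\nu(E)-2s(E)\in\ZZ.
\end{gather*}
These numbers do not change if $E$ is replaced by $K_C\otimes E^*$. In the next proof we argue by induction on a subbundle of maximal slope, as in Xiao's proof of Clifford's theorem \cite[Theorem 2.1]{bgn}. For rank $3$, this was combined with the Mukai--Sakai inequality in \cite[Section 3]{r3}.

\begin{prop}\label{proplow}
If $E$ is semistable of rank $n$ and $s=s(E)\ge1$, then
$$e(E)\ge c+\min\{c,\,2s(n-1)\}.$$
\end{prop}

\begin{proof}
For $n=1$ this is the definition of $c$. Let $n\ge2$. We may assume $\mu(E)\le g-1$, so that $h^0(E)=n+s$ and $e(E)=\deg E-2s$. If $E$ is minimal, then $\deg E\ge d_{ns}$ and \eqref{eqdx} gives the result.

Otherwise $E$ has a proper minimal subbundle, whose degree is at least $d_1\ge c+2$. Let $E_1$ be a non-zero proper subbundle of maximal slope and put $E_2=E/E_1$. Write $n_i,\mu_i,s_i,\nu_i,e_i$ for the invariants of $E_i$. By the choice of $E_1$, both $E_i$ are semistable, and
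$$\frac c{n-1}<\mu_1\le\mu(E)\le\mu_2,\qquad e(E)\ge e_1+e_2.$$
If $s_i\ge1$, then $e_i\ge c$ by induction. If $s_i\le0$, then $e_i\ge n_i\nu_i$. In particular we may assume that $s_1$ and $s_2$ are not both positive.

\medskip
Suppose first that $\mu_2\le g-1$. Then $s_1+s_2\ge s$, so $s_i\ge s$ and $s_j\le0$ with $\{i,j\}=\{1,2\}$. By induction,
$$e(E)\ge c+\min\{c,2s(n_i-1)\}+\frac{n_jc}{n-1}\ge c+(n-1)\min\left\{\frac c{n-1},2s\right\}.$$

Now suppose that $\mu_2>g-1$. We shall show that $e_1+e_2\ge2c$. As $h^0(K_C\otimes E^*)>n$, some non-zero section of $K_C\otimes E^*$ has a zero. So $E$ has a quotient line bundle of degree $q<2g-2$. The kernel has slope at most $\mu_1$, whence $q\ge\mu_2+(n_2-1)(\mu_2-\mu_1)\ge\mu_2$. Thus $\nu_2>0$. Both $e_i$ are therefore positive, and we may assume both are less than $2c$.

Since $E_1$ has maximal degree among the subbundles of its rank, the theorem of Mukai and Sakai \cite{ms} gives $\mu_2-\mu_1\le g$. Using $\mu_2=\mu(E)+\frac{n_1}n(\mu_2-\mu_1)$, we obtain
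\begin{equation}\label{eqms}
\nu_1+\nu_2\ge g-2\ge2c-1,\qquad\nu_2\ge\frac g2-1>c-1\ \mbox{ if }n_1=1.
\end{equation}
If $n_1=1$ and $s_1\ge1$, then $e_1\ge c$ and $e_2\ge\nu_2>c-1$, as required. If $n_2=1$ and $s_2\ge1$, then $e_2\ge c$ and $e_1\ge(n-1)\mu_1>c$.

In the remaining cases we claim that $e_i\ge\nu_i$, with strict inequality when $n_i\ge2$. This is clear if $s_i\le0$. If $s_i\ge1$, then $n_i\ge2$ and induction gives $e_i>2s_i$, so $2e_i>e_i+2s_i=n_i\nu_i\ge2\nu_i$. This proves the claim. For $n\ge3$, \eqref{eqms} now yields $e_1+e_2>2c-1$. For $n=2$, the same follows from $\nu_1>c$ and $\nu_2>c-1$.
\end{proof}

\begin{cor}\label{corlow}
{\rm(i)} Let $E$ be semistable of rank $n$ with $\mu(E)\le g-1$, $s=s(E)\ge1$ and $e(E)<2c$. Then $\mu(E)\ge d_{js}/j$ for some $j$ with $1\le j\le n$.

{\rm(ii)} For $n\ge2$,
$$\Cl_n(C)\ge\min\left\{\frac{2c}n,\ \min_{1\le j\le n}\frac{d_{jn}}j-2\right\}.$$
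\end{cor}

\begin{proof}
(i) We may assume $n\ge2$. Then $s<c$ by Proposition \ref{proplow}. Apply Lemma \ref{lempr}(ii). Semistability and \eqref{eqdx} give $\deg E\ge\sum\deg\cG_i\ge mc+2s$. So $m=1$, and we can take $j=r_1$.

(ii) If $s\ge n$ in (i), then $d_{js}\ge d_{jn}+j(s-n)$. Hence $\gamma(E)=\mu(E)-\frac{2s}n\ge\frac{d_{jn}}j-2$.
\end{proof}

\section{Some curves and bundles on K3 surfaces}\label{k3}

In this section $n,c,c',g$ are integers with
$$n\ge2,\qquad c'\ge c\ge\max\{5,2n(n-1)\},\qquad g\ge2c+1.$$
Note that $c\ge n^2$. Put
$$h=2n^2-2,\quad d=c'+2n^2,\quad N=2g-2,\quad\Delta=d^2-hN.$$
Let $\Lambda=\ZZ H\oplus\ZZ C$ be the even lattice with
$$H^2=h,\qquad H\cdot C=d,\qquad C^2=N.$$
Then $H\cdot(C-H)=c'+2$, and $\Lambda$ is hyperbolic when $\Delta>0$. For $n=2$ these are the lattices used in \cite{fo,ln}. In any lattice containing $C$, a \emph{splitting} will mean an expression $C=D+D'$ with
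$$D^2\ge0,\quad D'^2\ge0,\quad D\cdot C>0,\quad D'\cdot C>0.$$

\begin{lem}\label{lemex}
Let $C$ be a class of square $N$ in an even lattice of signature $(1,\rho-1)$, $\rho\le3$. Suppose that $D\cdot D'\ge c+2$ for every splitting. Then this lattice is the Picard lattice of a K3 surface on which $C$ is the class of a smooth curve of genus $g$ with $\Cl(C)\ge c$.
\end{lem}

\begin{proof}
The surface exists by \cite[Corollary 2.9]{mo}. After a change of sign and reflections in $(-2)$-classes, $C$ is nef. A class $D$ with $D^2=0$ and $D\cdot C=1$ would give a splitting with $D\cdot D'=1$. So $|C|$ is base point free and has a smooth irreducible member \cite{sd}.

Suppose $c_0=\Cl(C)<c$. Since $c_0<\left[\frac{g-1}2\right]$, the theorem of Green and Lazarsfeld \cite{gl}, in the form of \cite[Lemma 8.3]{kn}, gives a divisor $D$ with $0\le D^2\le c_0+2$ and $D\cdot(C-D)=c_0+2$. Then $(C-D)^2\ge4c-3(c+1)>0$. So $D+(C-D)$ is a splitting, contrary to the hypothesis.
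\end{proof}

\begin{lem}\label{lemlat1}
Suppose $\Delta>0$, and let $C=D+D'$ be a splitting in $\Lambda$ with $D\cdot D'<c'+2$. After possibly exchanging $D$ and $D'$, we have $D=xH+jC$ with
$$0<D\cdot H<h,\qquad j\ne0,\qquad j^2\Delta\le(D\cdot H)^2.$$
In particular, no such splitting exists if $\Delta\ge h^2$.
\end{lem}

\begin{proof}
Put $p=D\cdot H$. By the Hodge index theorem, $0<p<d$. Orthogonal projection onto $H$ and $H^\perp$ gives
$$hD^2=p^2-j^2\Delta,\qquad h\,D\cdot D'=p(d-p)+j(j-1)\Delta.$$
If $p\ge h$ and $d-p\ge h$, the second formula gives $D\cdot D'\ge d-h=c'+2$. So we may assume $p<h$, which forces $j\ne0$. The last inequality says that $D^2\ge0$.
\end{proof}

\begin{lem}\label{lemlat2}
{\rm(i)} If $g\le2c'+2$, then $\Delta>0$ and every splitting in $\Lambda$ has $D\cdot D'\ge c'+2$.

{\rm(ii)} Suppose $2n^2-2\le c<c'<2c$ and $g=2c'+1$. Let $\Lambda'=\Lambda\oplus\ZZ P$, where
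$$P^2=0,\qquad P\cdot C=c+2,\qquad P\cdot H=\left[\frac c2\right]+1.$$
Then $\Lambda'$ has signature $(1,2)$, and every splitting in $\Lambda'$ with $\{D,D'\}\ne\{P,C-P\}$ has $D\cdot D'\ge c'+2$.
\end{lem}

\begin{proof}
Write $D=xH+yP+jC$, with $y=0$ in case (i). Let $\varepsilon\in\{0,1\}$ be the parity of $c$ and put
$$k=c+2,\quad\eta=d-\frac N2,\quad\sigma=c'+2-\frac N4>0,\quad u=D\cdot C,\quad v=x\eta+yk.$$
A direct computation gives $u\equiv v+xN/2\bmod N$ and
$$q:=u^2-ND^2=v^2+N(\sigma x^2+\varepsilon xy).$$
If $\varepsilon xy<0$, we are in case (ii) with $c\ge2n^2-1$. Then $\sigma=2$, $\eta=2n^2-c'\le0$ and $N<8c\le k^2$. With $X=|x|$ and $Y=|y|$, we get
\begin{equation}\label{eqq}
q=(\eta^2+N)X^2+2k|\eta|XY+(k^2-N)Y^2+N(X^2-XY+Y^2).
\end{equation}
These formulae show that $q$ is positive definite in $(x,y)$. This proves the assertions on signatures.

For a splitting we have $0<u<N$, $\sqrt q\le\min\{u,N-u\}$ and
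\begin{equation}\label{eqdd}
N\,D\cdot D'=u(N-u)+q=\frac{N^2}4-\Big(u-\frac N2\Big)^2+q.
\end{equation}
It follows that $D\cdot D'\ge\sqrt q$. If $\varepsilon xy<0$, then \eqref{eqq} gives $q\ge(|\eta|+k)^2+N>(c'+1)^2$ and we are done.

Suppose $\varepsilon xy\ge0$, so that $q\ge v^2+N\sigma x^2$. If $x$ is odd, the congruence for $u$ gives $|u-N/2|\le|v|$. Then \eqref{eqdd} gives $D\cdot D'\ge N/4+\sigma=c'+2$. If $x$ is even, it gives $\sqrt q\le\min\{u,N-u\}\le|v|$, so $x=0$ and $y\ne0$. For $|y|\ge2$ we have $\sqrt q\ge2k>c'+2$. For $|y|=1$, the inequalities $0<u<N$ force $D=P$ or $D=C-P$.
\end{proof}

The Mukai vector of a sheaf $\cG$ on a K3 surface is $(r,D,t)=(\rk\cG,c_1(\cG),\chi(\cG)-\rk\cG)$. It is additive in exact sequences. If $\cG$ is simple, then $\chi(\cG,\cG)\le2$, that is, $rt\le\frac12D^2+1$. The next proof uses the method of \cite{la,gl}.

\begin{prop}\label{propgon}
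Suppose $c<c'<2c-2n(n-1)$. For a suitable $g$, there are a K3 surface $S$, a smooth curve $C\subset S$ of genus $g$ and a class $H$ with $H^2=h$, $H\cdot C=d$, such that $\Cl(C)=c$ and
$$d_x\ge c'+2x\quad\mbox{for }4\le x\le n^2.$$
\end{prop}

\begin{proof}
The hypothesis gives $c\ge2n(n-1)+2$. If $c\ge2n^2-2$, take $g=2c'+1$ and the lattice $\Lambda'$. Otherwise $n\ge3$, and we take $g=2c+1$ and the lattice $\Lambda$. Lemmas \ref{lemex} and \ref{lemlat2} give $C\subset S$ with $\Cl(C)\ge c$. Equality holds: in the first case $P$ cuts out a pencil of degree $c+2$, and in the second $g=2c+1$.

Put $T=g+2-c'$. In the first case $T=c'+3\ge2n^2+2$. In the second, $T\ge2n(n-1)+4$ and $g<4n^2$. In both cases it follows that
\begin{equation}\label{eqT}
T\ge n^2+6,\qquad5(T-5)>g,\qquad3(T-7)>g-c-2.
\end{equation}

\emph{Step 1. If $h^0(S,D)\ge3$ and $h^0(S,C-D)\ge3$, then}
\begin{equation}\label{eqstep}
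D\cdot C\ge c'+2(h^0(S,D)-1).
\end{equation}
We may replace $D$ by its moving part. By \cite{sd}, either $D$ is $j$ times an elliptic pencil with $j=h^0(D)-1\ge2$, or $D^2=2h^0(D)-4>0$. In the first case $D\cdot C\ge j(c+2)\ge c'+2j$.

In the second we must show that $D\cdot D'\ge c'+2$, where $D'=C-D$. If $D'$ is not nef, it has a fixed $(-2)$-curve $R$ with $R\cdot D'\le-1$, and then $R\cdot D\ge1$. Replace $(D,D')$ by $(D+R,D'-R)$. This does not increase $D\cdot D'$, and does not decrease $D^2$, $h^0(D)$ or $h^0(D')$. After finitely many steps $D'$ is nef and we have a splitting. Neither term is $P$, since $h^0(S,P)\le h^0(C,P|_C)\le2$ by \eqref{eqdx}. So Lemma \ref{lemlat2} applies.

\medskip
\emph{Step 2.} Suppose $d_x<c'+2x$ with $4\le x\le n^2$. Then $C$ has a line bundle $A$ with $r=h^0(A)\ge5$, $t=h^1(A)\ge T-1-x\ge5$ and $\gamma(A)<c'$. Choose $A$ with $\gamma(A)$ least subject to $r,t\ge5$. Then $A$ and $K_C\otimes A^*$ are generated, and $r+t\ge T$. The Lazarsfeld--Mukai bundle
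$$\cF=\ker\big(H^0(A)\otimes\cO_S\ra A\big)^*$$
is generated, has no non-zero map to $\cO_S$, and has Mukai vector $(r,C,t)$ \cite{la}.

Call a non-zero torsion-free sheaf \emph{good} if it contains a generated subsheaf of the same rank with no non-zero map to $\cO_S$. A good sheaf $\cG$ has $h^0(\det\cG)\ge\rk\cG+1$. To see this, we may assume that $\cG$ is itself generated. Restrict to a general curve $Y$ of high degree, so that $H^0(\cG^*|_Y)=0$ and $H^0(\det\cG)=H^0(\det\cG|_Y)$. Then dualise an exact sequence
$$0\ra\det\cG^*|_Y\ra\cO_Y^{\rk\cG+1}\ra\cG|_Y\ra0.$$

A good sheaf which is not simple has a non-zero endomorphism with zero determinant. The saturation of its image is good, and so is the quotient by this saturation. Hence $\cF$ has a filtration with simple good factors. Let their Mukai vectors be $(r_i,D_i,t_i)$, $1\le i\le m$, and put $\ell_i=h^0(S,D_i)$. Then
$$r_i\le\ell_i-1,\qquad r_it_i\le\tfrac12D_i^2+1\le\ell_i-1.$$
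So $r_i+t_i\le\ell_i$ and $\sum\ell_i\ge T$.

\medskip
\emph{Step 3.} If $m=1$, then $g\ge rt\ge5(T-5)$, contradicting \eqref{eqT}. So $m\ge2$, and each $D_i|_C$ contributes to $\Cl(C)$. Thus $D_i\cdot C=c_i+2(\ell_i-1)$ with $c_i\ge c$. Summing over $i$ gives
$$\sum(c_i-2)\le N-2T=2c'-6<4(c-2).$$
So $m\le3$, and by \eqref{eqstep} at most one $\ell_i$ exceeds $2$. Renumber so that $\ell_i=2$ for $i\ge2$. For these $i$ we have $r_i=1$ and $t_i\le1$. Also $N\ge2c+2+2(\ell_1-1)$. Therefore
$$3(T-7)\le(r-2)(t-2)\le r_1t_1\le\ell_1-1\le g-c-2,$$
again contradicting \eqref{eqT}.
\end{proof}

\begin{prop}\label{propbun}
Let $C$ be a smooth curve of Clifford index $c$ on a K3 surface $S$, and let $H$ be a class with $H^2=h$, $H\cdot C=d$. Suppose that $d\le2c+2n$, with strict inequality if $n=2$, and that
\begin{equation}\label{eqhyp}
\frac{d_{jn}}j>\frac dn\quad\mbox{for }1\le j<n.
\end{equation}
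Then $C$ carries a stable bundle $E$ of rank $n$ and degree $d$ with $h^0(E)\ge2n$. Every quotient bundle of $E$ of rank between $1$ and $n-1$ has slope at least $\frac c{n-1}+2n$.
\end{prop}

\begin{proof}
Let $A$ be the sum of $C$ and a small ample rational class, chosen so that $0<H\cdot A<d+\frac1n$. Every Mukai vector $(r,D,t)$ with $r>0$ and $D^2-2rt=-2$ is that of a $\mu_A$-semistable sheaf \cite{ku}. Apply this to $(n,H,n)$ and let $\cE$ be the double dual. It is a $\mu_A$-semistable bundle with $c_1(\cE)=H$, $\chi(\cE)\ge2n$ and $h^2(\cE)=0$. So $h^0(\cE)\ge2n$.

We claim that $\cE$ is minimal. Apply Lemma \ref{lempr}(ii) with $s=n$, and put $D_i=c_1(\cG_i)$ and $r=\sum r_i$. The $D_i$ are effective, so
$$\sum D_i\cdot C\le\sum D_i\cdot A\le\frac rnH\cdot A<\frac{rd+1}n.$$
Hence $\sum D_i\cdot C\le rd/n$. In particular $D_i\cdot C\le d<C^2$, so the sections of $D_i$ restrict injectively to $C$. This gives $D_i\cdot C\ge d_{r_is_i}\ge c+2r_is_i$. If $m\ge2$, then
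$$2c+2n\le mc+2\sum r_is_i\le\frac{rd}n\le2c+2n.$$
Equality throughout forces $m=2$, $r_1=r_2=1$, $n=r=2$ and $d=2c+2n$, which is excluded. So $m=1$ and $d_{rn}\le rd/n$. By \eqref{eqhyp}, $r=n$, which proves the claim.

Let $E=\cE|_C$ and let $V\subseteq H^0(\cE)$ have dimension $2n$. Any $n$ independent elements of $V$ have non-zero exterior product in $H^0(S,H)$, and this space injects into $H^0(C,H|_C)$. Hence $V$ injects into $H^0(E)$, and $\dim(V\cap H^0(E'))\le\rk E'$ for every proper subbundle $E'$.

Let $F$ be a quotient bundle of $E$ of least slope among those of rank between $1$ and $n-1$, and let $r$ be its rank. Then $F$ is semistable and $h^0(F)\ge r+n$. If $\mu(F)>g-1\ge2c$, both assertions are clear. Otherwise $s(F)\ge n$, and Proposition \ref{proplow} gives $\deg F\ge c+2rn$. This is the bound on slopes. By Corollary \ref{corlow}(i), either $\deg F\ge2c+2n\ge d$, or $\mu(F)\ge d_{jn}/j$ for some $j\le r$. In both cases $\mu(F)>d/n$, so $E$ is stable.
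\end{proof}

\section{Curves on a quadric threefold}\label{quadric}

In this section $c\ge5$ and $d=c+8=6a+b$ with $0\le b\le5$. As before, $\Delta=d^2-12(g-1)$. Put
$$\rho=g-a(3a+b)+3-b,\qquad\theta=(a+1)d-2g+2.$$
Then $\theta-c-2\rho=16-(a+2)b-4\rho$. So, for $b>0$, definition \eqref{eqG} says that $g\le G(c)$ if and only if
\begin{equation}\label{eqcond}
g\le a(3a+b),\quad\mbox{and}\quad\theta\ge c+2\rho\ \mbox{ in case }\rho\ge1.
\end{equation}
Since $\Delta=b^2+12-12\big(g-a(3a+b)\big)$, we also have, for all $b$,
\begin{equation}\label{eqbig}
g>G(c)\ \Longrightarrow\ \Delta\le25,\ \mbox{ and }\Delta\le b^2\mbox{ if }d\le25.
\end{equation}
From now on, $C$ is a curve of genus $g$ with $\Cl(C)=c$ and $\Cl_2(C)=\frac c2+2$. Our aim is to prove that $g\le G(c)$.

\begin{lem}\label{lemq}
There is a line bundle $L$ of degree $d$ which maps $C$ birationally onto a non-degenerate curve $X\subset\PP^4$ of degree $d$. The curve $X$ lies on a unique quadric $Q$, and $Q$ is smooth.
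\end{lem}

\begin{proof}
Let $E$ compute $\Cl_2(C)$. As $e(E)=c+4<2c$, Proposition \ref{proplow} gives $h^0(E)=4$ and $\deg E=d$. Since $d/2<c+2\le d_1$, the bundle $E$ is minimal. By Lemma \ref{lempr}(i) and \eqref{eqdx}, $L=\det E$ is generated and $h^0(L)=5$. Moreover $\bigwedge^2H^0(E)\ra H^0(L)$ is surjective, so $X$ lies on a hyperplane section $Q$ of the Pl\"ucker quadric. A singular quadric through $X$ would give a pencil of degree at most $d/2$ on $C$. Hence $Q$ is smooth, and it is unique because every pencil of quadrics has a singular member.

Suppose $C$ has degree $m\ge2$ over the normalisation $C'$ of $X$, and let $L'$ be the hyperplane bundle on $C'$. If $h^1(L')\le1$, then $C'$ has genus at most $d/m-3$, and so gonality at most $d/2m$. If $h^1(L')\ge2$, the gonality of $C'$ is at most $\Cl(C')+3\le d/m-5$ by \cite{cm}. In both cases $d_1<c+2$, a contradiction.
\end{proof}

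\begin{prop}\label{propcub}
If $X$ lies on a surface $S\in|\cO_Q(3)|$, then $g\le G(c)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemq}, $S$ is integral. It has degree $6$ and trivial dualising sheaf, and $h^0(\cO_S(j))=3j^2+2$ for $j\ge1$.

If $b=0$, the sections of $\cO_S(a)$ vanishing on $X$ form a space of dimension at most $1$, for reasons of degree. So $h^0(L^a)\ge3a^2+1$ and $\gamma(L^a)\le0<c$. Hence $h^1(L^a)\le1$, and Riemann--Roch gives $g\le3a^2+1=G(c)$.

If $b>0$, no non-zero section of $\cO_S(a)$ vanishes on $X$. So $h^0(L^a)\ge3a^2+2$ and
$$\gamma(L^a)\le ab-2=c-(6-b)(a-1)<c.$$
Again $h^1(L^a)\le1$, which now gives $g\le a(3a+b)$.

It remains to check the second condition in \eqref{eqcond}, so suppose $\rho\ge1$. Note that $\rho\le2$. The bundle $L^{a+1}$ has degree greater than $2g-2$. By Riemann--Roch, at least $\rho+1$ independent sections of $\cO_S(a+1)$ vanish on $X$.

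A general hyperplane section of $S$ is integral of arithmetic genus $4$, so it has at most $4$ singular points. Thus $X$ is not contained in the singular locus of $S$. Let $\widetilde S$ be the minimal resolution of the normalisation of $S$, with hyperplane class $H$, and let $\widetilde X$ be the strict transform of $X$. By the conductor formula and minimality, $-K_{\widetilde S}$ is represented by an effective or zero divisor lying over the singular locus. So $\widetilde X^2\ge2g-2$.

Put $D=(a+1)H-\widetilde X$. Then $h^0(D)\ge\rho+1$ and $(D-\widetilde X)\cdot H<0$. Therefore $D$ induces on $C$ a line bundle with $h^0\ge\rho+1$, of degree $D\cdot\widetilde X\le\theta$. By \eqref{eqdx}, $\theta\ge c+2\rho$.
\end{proof}

The next proof is a Castelnuovo--Halphen analysis of the kind developed for quadrics by de Cataldo \cite{dc}. We give it in full because the small degrees matter.

\begin{prop}\label{propnocub}
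If $X$ lies on no surface in $|\cO_Q(3)|$, then $g\le G(c)$.
\end{prop}

\begin{proof}
Suppose $g>G(c)$. Let $\Gamma\subset Q'\cong\PP^1\times\PP^1$ be a general hyperplane section of $X\subset Q$. Let $A$ be the homogeneous coordinate ring of $\Gamma$ and $\ell$ a general linear form. Restricting to the conic $\ell=0$ on $Q'$, we can write $A/\ell A=R/J$, where $R_j$ is the space of binary forms of degree $2j$. Put
$$\delta_j=\dim A_j-\dim A_{j-1}=2j+1-\dim J_j,\qquad\Sigma=\sum_{j\ge5}(j-4)\delta_j.$$
Then $\sum\delta_j=d$ and $\Sigma=\sum_{j\ge4}(d-\dim A_j)$. The Hilbert function of $X$ equals $30$ in degree $3$, and increases by at least $\dim A_j$ from degree $j-1$ to degree $j$. For large $j$ it is at most $jd+1-g$. So $g\le3d-29+\Sigma$, that is,
\begin{equation}\label{eqsig}
\Delta\ge(d-18)^2+36-12\Sigma.
\end{equation}
Let $\alpha\ge2$ be the least integer with $J_\alpha\ne0$. For $j\ge\alpha$ we have:
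\begin{itemize}
\item[(a)] if $J_j$ has no common zero, then $\delta_{j+1}\le\max\{0,\delta_j-2\}$;
\item[(b)] otherwise $J_\alpha=\CC F$ for some $F$, $J_j=R_{j-\alpha}F$ and $\delta_j=2\alpha$.
\end{itemize}
For (a), write the kernel of $J_j\otimes\cO_{\PP^1}\ra\cO_{\PP^1}(2j)$ as $\bigoplus\cO_{\PP^1}(-m_i)$ with $m_i\ge1$. Then $\delta_j=\sum(m_i-1)$ and $\delta_{j+1}\le\sum\max\{0,m_i-3\}$.

In case (b), $|\cI_{\Gamma/Q'}(j)|$ has a non-zero fixed divisor $Z$, since the conic is general. As the hyperplane varies, monodromy exchanges the rulings of $Q'$ and is transitive on $\Gamma$. So $Z$ has bidegree $(z,z)$ and contains all or none of $\Gamma$. If it contained none, we could replace it in a member of the system by any other curve of bidegree $(z,z)$, and it would not be fixed. So $\Gamma\subset Z$, and the system consists of all the curves containing $Z$. This forces $z=\alpha$ and proves (b).

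\medskip
Suppose first that $\alpha\ge4$. By \eqref{eqbig} and \eqref{eqsig}, $\Sigma>0$. Let $\delta_{4+t}$, $t\ge1$, be the last non-zero $\delta_j$, and put $y_i=\delta_{4+t-i}$ for $0\le i\le t$. Then $d=16+\sum y_i$, $y_0\ge1$ and $y_{i+1}\ge\min\{8,y_i+2\}$. Inequality \eqref{eqsig} becomes
$$\Delta\ge(d-18-6t)^2+36-24t-36t^2+12\sum iy_i.$$
\begin{itemize}
\item If $t\ge3$, then $\sum iy_i\ge4t(t+1)-14$, so $\Delta\ge48$.
\item If $t=2$, then $\Delta\ge(d-30)^2+12(y_1+2y_2-13)$. This exceeds $25$ unless $(y_0,y_1,y_2)=(1,3,5)$, in which case $d=25$ and $\Delta\ge25$.
\item If $t=1$, then $\Delta\ge(d-24)^2+12(y_1-2)\ge28$, because $d=20$ for $y_1=3$ and $d\le22$ for $y_1=4$.
\end{itemize}
Each case contradicts \eqref{eqbig}.

\medskip
Now suppose $\alpha\le3$. We use the Socle Lemma of Huneke and Ulrich \cite{hu}. It states that, if $M$ is a finitely generated graded module over a complex polynomial ring and multiplication $M(-1)\ra M$ by a general linear form has non-zero kernel in degree $\alpha$, then the cokernel has a non-zero socle element of degree less than $\alpha$.

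Apply this to $M=\bigoplus H^1(\cI_{X/Q}(j))$. The kernel is non-zero in degree $\alpha$, since $H^0(\cI_{\Gamma/Q'}(\alpha))\ne0=H^0(\cI_{X/Q}(\alpha))$. The cokernel embeds in $\bigoplus H^0(\cO_\Gamma(j))/A_j$. So for some $j<\alpha$ there is $\phi\in H^0(\cO_\Gamma(j))\setminus A_j$ with $A_1\phi\subseteq A_{j+1}$. Then $\ell\phi$ is a non-zero socle element of $A/\ell A$. In other words, there is $f\in R_i\setminus J_i$ with $i\le\alpha$ and $R_1f\subseteq J_{i+1}$.

We claim that $J_{\alpha+1}$ has no common zero and that $\delta_{\alpha+1}\le2\alpha-2$. If $\dim J_\alpha\ge2$, this follows from (a) and (b). If $J_\alpha=\CC F$, then $i=\alpha$ and $J_{\alpha+1}$ contains $W=R_1F+R_1f\supsetneq R_1F$. By (b), $J_{\alpha+1}$ has no common zero. If $F$ and $f$ are coprime, then $\dim W=6$. If not, then $W\ne J_{\alpha+1}$. Either way $\dim J_{\alpha+1}\ge5$, as claimed.

By (a), $\alpha=2$ would give $d\le1+3+4+2$, which is absurd. So $\alpha=3$, and
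$$\delta_3\le6,\quad\delta_4\le4,\quad\delta_5\le2,\quad\delta_6=0.$$
Thus $\Sigma=\delta_5\in\{1,2\}$, and (a) and (b) give $\delta_4\ge\Sigma+2$ and $\delta_3\ge\Sigma+4$. If $\Sigma=2$, then $d=21$ and $\Delta\ge21$. If $\Sigma=1$, then $18\le d\le20$ and $\Delta\ge24$. Both contradict \eqref{eqbig}.
\end{proof}

\section{Proof of theorems}\label{main}

\begin{theorem}\label{thmA}
Let $n\ge2$, $c\ge\max\{5,2n(n-1)\}$ and
$$2c+1\le g\le\max\left\{2c+2,\ c+3+\frac{(c+2)^2}{4n^2-4}\right\}.$$
Every curve of Clifford index $c$ satisfies $\Cl_n(C)\ge\frac cn+2n-2$, and equality holds for some curve of genus $g$ and Clifford index $c$. This curve carries a stable bundle of rank $n$ and degree $d$ with $h^0=2n$ whenever $c+2n^2\le d\le n(g-1)$.
\end{theorem}

\begin{proof}
The inequality follows from Proposition \ref{proplow} with $s\ge n$.

Take $c'=c$ in Section \ref{k3}. The upper bound on $g$ says that $g\le2c+2$ or $\Delta\ge h^2$. By Lemmas \ref{lemlat1} and \ref{lemlat2}(i), every splitting in $\Lambda$ has $D\cdot D'\ge c+2$. So Lemma \ref{lemex} gives $C\subset S$ with $\Cl(C)\ge c$. The line bundle $H|_C$ has degree $c+2n^2$ and at least $h^0(S,H)\ge n^2+1$ sections. Hence $\Cl(C)=c$ by \eqref{eqdx}.

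Condition \eqref{eqhyp} also follows from \eqref{eqdx}. Proposition \ref{propbun} now gives a stable bundle $E$ of degree $c+2n^2$ with $h^0(E)\ge2n$. By the inequality already proved, $h^0(E)=2n$ and $\Cl_n(C)=\gamma(E)=\frac cn+2n-2$.

For larger $d$, consider the bundles $E'\supset E$ with $E'/E$ of length $j=d-c-2n^2$. They are parametrised by the irreducible scheme of torsion quotients of $K_C\otimes E^*$ of length $j$. Since $j\le h^1(E)$, a general one has $h^1(E')=h^1(E)-j$, and so $h^0(E')=2n$. It remains to find one stable member. By Proposition \ref{propbun}, the non-zero quotient bundles of $E$ of smaller rank have slope at least $\mu(E)+2$. So every $E'$ is stable when $j<n$. Twisting these by effective divisors gives stable members for all $j$.
\end{proof}

\begin{theorem}\label{thmB}
Let $n\ge2$, $c\ge1$ and $e<2c$ be integers. A curve with $\Cl(C)=c$ and $\Cl_n(C)=\frac en$ exists if and only if $e\ge c+2n(n-1)$.
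\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{proplow}. Conversely, put $c'=e-2n(n-1)$, so that $c\le c'<2c-2n(n-1)$. If $c'=c$, apply Theorem \ref{thmA}. Otherwise take the curve of Proposition \ref{propgon}. Here $d=e+2n<2c+2n$, and
$$d_n\ge c+2n>\frac dn,\qquad\frac{d_{jn}}j\ge\frac{c'}j+2n\ge\frac dn\quad(2\le j\le n).$$
The last inequality is strict for $j<n$. So Proposition \ref{propbun} gives $\Cl_n(C)\le\frac dn-2=\frac en$, and Corollary \ref{corlow}(ii) gives the opposite inequality.
\end{proof}

\begin{cor}
For $c\ge5$, the values of $\Cl_2$ on curves of Clifford index $c$ are precisely the numbers $\gamma'\in\frac12\ZZ$ with $\frac c2+2\le\gamma'\le c$.
\end{cor}

\begin{proof}
One always has $\Cl_2(C)\le c$, with equality for smooth plane curves of degree $c+4$ \cite[Proposition 8.1]{cliff}. The smaller values are given by Theorem \ref{thmB}.
\end{proof}

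\begin{theorem}\label{thmC}
Let $c\ge5$. A curve of genus $g$ with $\Cl(C)=c$ and $\Cl_2(C)=\frac c2+2$ exists if and only if $2c+1\le g\le G(c)$.
\end{theorem}

\begin{proof}
Necessity follows from Propositions \ref{propcub} and \ref{propnocub}. Suppose $2c+1\le g\le G(c)$, and take $n=2$ and $c'=c$ in Section \ref{k3}. As in the proof of Theorem \ref{thmA}, it is enough to verify the hypothesis of Lemma \ref{lemex}. We keep the notation of Section \ref{quadric}.

If $b=0$, then $\Delta\ge0$. When $\Delta>0$, Lemma \ref{lemlat1} suffices, because $D\cdot H$ is always divisible by $6$. When $\Delta=0$, replace $\Lambda$ by $\ZZ H$ with $C=aH$. A splitting then has $D\cdot D'=6x(a-x)\ge6(a-1)=c+2$.

If $b>0$, then $\Delta\ge b^2+12$. Suppose there is a splitting with $D\cdot D'<c+2$, and let $D=xH+jC$ be as in Lemma \ref{lemlat1}. Then $j^2\Delta\le25$, so $j=\pm1$. If $j=1$, then $D\cdot H=b$ and $\Delta\le b^2$, which is false. So $D=(a+1)H-C$, and one computes $D^2=2\rho-2$ and $D\cdot C=\theta$. Hence $\rho\ge1$, and \eqref{eqcond} gives $D\cdot D'=\theta-2\rho+2\ge c+2$, a contradiction.
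\end{proof}

\section{Open Questions}\label{oq}

For $n\ge3$ and $c<2n(n-1)$, our results give only $\Cl_n(C)\ge\frac{2c}n$. A hypothesis quadratic in $n$ is unavoidable in Theorem \ref{thmA}. Indeed, for $g=n^2$, formula \eqref{eqfl} gives curves with $c=\left[\frac{n^2-1}2\right]$ and $\Cl_n(C)=2n-2-\frac2n$.

\begin{ques}
For $n\ge3$, what is the least $c_0$ such that $\Cl_n(C)\ge\frac cn+2n-2$ for all curves of Clifford index $c\ge c_0$? What is the minimum of $\Cl_n$ for smaller $c$?
\end{ques}

\begin{ques}
For $n\ge3$, which numbers between $\frac{2c}n$ and $c$ occur as $\Cl_n(C)$ with $\Cl(C)=c$?
\end{ques}

\begin{ques}
What is the exact analogue of $G(c)$ in rank $n\ge3$?
\end{ques}

\begin{thebibliography}{99}
\bibitem{af} M. Aprodu and L. Filimon, \emph{Sections of K3 surfaces with Picard number two and Mercat's conjecture}, arXiv:2401.08389.
\bibitem{bf} B. Bakker and G. Farkas, \emph{The Mercat conjecture for stable rank 2 vector bundles on generic curves}, arXiv:1511.03253.
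\bibitem{bgn} L. Brambila-Paz, I. Grzegorczyk and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. 6 (1997), 645--669.
\bibitem{dc} M. A. de Cataldo, \emph{The genus of curves on the three dimensional quadric}, arXiv:alg-geom/9608019.
\bibitem{cm} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991), 193--212.
\bibitem{fo} G. Farkas and A. Ortega, \emph{The maximal rank conjecture and rank two Brill--Noether theory}, Pure Appl. Math. Q. 7 (2011), 1265--1295.
\bibitem{fo2} G. Farkas and A. Ortega, \emph{Higher rank Brill--Noether theory on sections of K3 surfaces}, arXiv:1102.0276.
\bibitem{fl} S. Feyzbakhsh and C. Li, \emph{Higher rank Clifford indices of curves on a K3 surface}, arXiv:1810.10825.
\bibitem{gl} M. Green and R. Lazarsfeld, \emph{Special divisors on curves on a K3 surface}, Invent. Math. 89 (1987), 357--370.
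\bibitem{hu} C. Huneke and B. Ulrich, \emph{General hyperplane sections of algebraic varieties}, J. Algebraic Geom. 2 (1993), 487--505.
\bibitem{kn} A. L. Knutsen, \emph{On $k$th-order embeddings of K3 surfaces and Enriques surfaces}, Manuscripta Math. 104 (2001), 211--237.
\bibitem{ku} S. A. Kuleshov, \emph{An existence theorem for exceptional bundles on K3 surfaces}, Math. USSR-Izv. 34 (1990), 373--388.
\bibitem{cliff} H. Lange and P. E. Newstead, \emph{Clifford indices for vector bundles on curves}, arXiv:0811.4680.
\bibitem{r3} H. Lange and P. E. Newstead, \emph{Lower bounds for Clifford indices in rank three}, arXiv:0912.2618.
\bibitem{ln} H. Lange and P. E. Newstead, \emph{Bundles of rank 2 with small Clifford index on algebraic curves}, arXiv:1105.4367.
\bibitem{r3b} H. Lange and P. E. Newstead, \emph{On bundles of rank 3 computing Clifford indices}, arXiv:1201.2333.
\bibitem{la} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.
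\bibitem{m} V. Mercat, \emph{Clifford's theorem and higher rank vector bundles}, Internat. J. Math. 13 (2002), 785--796.
\bibitem{mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.
\bibitem{ms} S. Mukai and F. Sakai, \emph{Maximal subbundles of vector bundles on a curve}, Manuscripta Math. 52 (1985), 251--256.
\bibitem{pr} K. Paranjape and S. Ramanan, \emph{On the canonical ring of a curve}, in: Algebraic Geometry and Commutative Algebra, Vol. II, Kinokuniya, Tokyo, 1988, 503--516.
\bibitem{sd} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974), 602--639.
\bibitem{se} A. K. Sengupta, \emph{Counterexamples to Mercat's conjecture}, arXiv:1306.2553.
\end{thebibliography}

\end{document}
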